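\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\of}{\mathfrak{o}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fil}{Fil}
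\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\St}{St}

\title{Pseudocharacters are virtual characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M35, 13A50; Secondary 11F80, 16R30, 20G05}
\keywords{pseudocharacters, determinants, embedding problem, character
variety, good filtrations}

\begin{document}

\begin{abstract}
We prove that a pseudocharacter of a finitely generated group, with values in
a finite ring or in a Noetherian ring containing a field, is the difference
of two true representations over a larger ring. Over a field, we also show
that the character variety and the scheme of pseudocharacters have the same
formal neighborhoods in the limit of large multiplicities. Examples show that
one representation does not suffice, even up to nilpotents of bounded order,
and that the hypothesis on the ring cannot be dropped.
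\end{abstract}

\maketitle

Wiles (\cite{Wiles}) and Taylor (\cite{Taylor}) invented pseudocharacters in
order to work with the trace of a representation $\Gamma\ra\GL_d(A)$ before
knowing that the representation exists. Chenevier's determinants
(\cite{Chenevier}) remove their hypothesis that $d!$ is invertible in the
commutative ring $A$, and V.~Lafforgue's pseudocharacters (\cite{Lafforgue})
allow any reductive group in place of $\GL_d$. For $\GL_d$, the three notions
agree whenever they are defined, by theorems of Emerson and Morel
(\cite[Theorem~4.1]{EM}) and of Ophir (\cite{Ophir}). A representation $\rho$
has a determinant $D_\rho$, and $D_{\rho\oplus\rho'}=D_\rho D_{\rho'}$.

The basic question is whether these objects do come from representations.
The Brauer group is an obstruction already over a field, so the coefficients
must be allowed to grow. This gives the \emph{embedding problem}: if $D$ is an
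$A$-valued determinant on $\Gamma$, is there a commutative ring $B\supset A$
and a representation $\rho$ over $B$ such that $D=D_\rho$? The answer is yes
if $A$ is reduced (\cite[Theorem~A]{Chenevier}), and Procesi
(\cite{Procesi}) proved that it is yes if $A$ is a $\mathbb{Q}$-algebra. It is
also yes if $A$ is Henselian local and the residual representation is split
and multiplicity free (\cite{Nyssen}, \cite{Rouquier}, \cite{BC},
\cite{Chenevier}, \cite{WE}). Outside of the reduced case, these results
rely on a linearly reductive group: $\GL_d$ in characteristic $0$, or the
torus that centralizes the residual representation. In general the answer is
no, as Luo (\cite{Luo}) showed with a finite group.

Our main result is that the answer becomes yes again for \emph{virtual}
representations. There is no condition on the residual representation, on the
residue characteristic or on the nilpotent elements of $A$.

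\begin{uthm}(See Theorem~\ref{thm_main}.)\label{thm_1}
Let $\Gamma$ be a finitely generated group, $A$ be a Noetherian ring and $D$
be an $A$-valued determinant on $\Gamma$. Suppose that $A$ contains a field,
or that $\Gamma$ is finite, or that $A$ is finite. Then there exist a
commutative ring $B\supset A$ and representations $\rho,\rho'$ of $\Gamma$ on
free $B$-modules of finite rank such that
\[D\cdot D_{\rho'}=D_\rho.\]
\end{uthm}

If $A$ is finite or contains $\F_p$, we can arrange that $\rho'$ has trace
zero. Over these rings, \emph{every pseudocharacter of $\Gamma$ is therefore
the trace of a true representation}, of larger dimension, over a larger ring
(Corollary~\ref{cor_trace}). The same holds for continuous determinants of
profinite groups with values in finite rings, such as those that Scholze
(\cite{Scholze}) attaches to torsion cohomology classes.

The geometric form of the embedding problem concerns the morphism $\iota$
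from the character variety to the scheme of pseudocharacters. Emerson and
Morel prove that $\iota$ is an adequate homeomorphism, and leave open whether
it is an isomorphism (\cite[Proposition~2.11 and Remark~2.12]{EM}). Over $\Z$
it is not (Remark~\ref{rmk_iota}). Over a field, we show that it is a formal
isomorphism after stabilization.

\begin{uthm}(See Theorem~\ref{thm_stable}.)\label{thm_2}
Let $\Gamma$ be a finitely generated group and $\bar\rho$ be a semi-simple
representation of $\Gamma$ over an algebraically closed field $k$. Then
$\iota$ induces an isomorphism between the direct limits over $N$ of the
formal neighborhoods of $\bar\rho^{\oplus N}$ in the character variety and in
the scheme of determinants, seen as functors on finite local $k$-algebras.
\end{uthm}

Finally, we show that Theorem~\ref{thm_1} cannot be improved in the two
obvious ways. A pseudocharacter always comes from a representation of the
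same dimension after a base change $A\ra B$ whose kernel is a nil ideal. One
could hope to bound the exponent of this ideal in terms of the dimension and
the characteristic. This is impossible, for every prime and every reductive
group other than a torus.

\begin{uthm}(See Theorem~\ref{thm_unbounded} and
Proposition~\ref{prop_mixed}.)\label{thm_3}
Let $p$ be a prime number.
\begin{enumerate}
\item Let $G$ be a connected reductive group, not a torus, over an
algebraically closed field $k$ of characteristic $p$, and let $q\geq 1$.
There exist a $G$-pseudocharacter $\Theta$ of a finitely generated free group
with values in a finite local $k$-algebra $A$, and $a\in A$ with $a^q\neq 0$,
such that $a$ vanishes in every commutative $A$-algebra over which $\Theta$
comes from a representation.
\item The conclusion of Theorem~\ref{thm_1} fails for some determinant on
$\SL_3(\F_p[y])$ with values in $(\Z/p^2)[y]$.
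\end{enumerate}
\end{uthm}

Procesi's proof uses the Reynolds operator, which does not exist in
characteristic $p$. We build a substitute at the opposite extreme from the
multiplicity free case, where all residual multiplicities are \emph{large}.
In a range of degrees that grows with the multiplicities, the functions on a
space of quiver representations are then free over the invariants, with a
basis that can be adapted to the relations of any algebra that is free over
the base. Taking the coefficient of $1$ in this basis replaces the Reynolds
operator. The basis is a stable form of Kostant's separation of variables
(\cite{Kostant}), in the spirit of the characteristic free theory of traceless
tensors of De Concini and Strickland (\cite{DCS}). The main ingredients are
Donkin's theorems on invariants of quivers and on good filtrations. In
characteristic $0$, the stable limit of representation schemes was studied by
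Berest and Ramadoss (\cite{BR}).

Section~\ref{Det} collects the properties of determinants that we use. In
Section~\ref{Sep}, we construct the basis. We prove Theorem~\ref{thm_1} in
Section~\ref{Rep} and Theorem~\ref{thm_2} in Section~\ref{Char}.
Section~\ref{Counter}, which is independent of Sections~\ref{Sep}
to~\ref{Char}, contains the proof of Theorem~\ref{thm_3}.

\section{Determinants and quivers}
\label{Det}

Let $A$ be a commutative ring, $R$ be an $A$-algebra and $B$ be a commutative
$A$-algebra. A \emph{$B$-valued determinant of dimension $d$} on $R$ is a
multiplicative $A$-polynomial law $D:R\ra B$ that is homogeneous of degree
$d$. A determinant on a group $\Gamma$ is a determinant on $A[\Gamma]$.
Determinants can be multiplied, and their dimensions add. For $x\in R$ and for
a square matrix $X$, we write
\[D(1-tx)=\sum_{i\geq 0}\Lambda^D_i(x)t^i,\qquad
\det(1-tX)=\sum_{i\geq 0}\Lambda_i(X)t^i.\]
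We will use the following facts.
\begin{itemize}
\item[(D1)] We have $\Lambda_i^D(xy)=\Lambda_i^D(yx)$, and Amitsur's formula
\[D\Bigl(1-\sum_a t_ax_a\Bigr)=\prod_w D\bigl(1-w(t_1x_1,\ldots,t_rx_r)\bigr)\]
holds in $B[[t_1,\ldots,t_r]]$, where $w$ runs over the Lyndon words
(\cite[Lemma~1.12]{Chenevier}). So a determinant of given dimension is
determined by the values of the $\Lambda_i^D$ on any multiplicatively closed
set that spans $R$.
\item[(D2)] The element $\Lambda_i^D(x^j)$ is a polynomial with integer
coefficients in the $\Lambda_{i'}^D(x)$, which depends only on $i$ and $j$.
This follows from $D(1-t^jx^j)=\prod_{\zeta^j=1}D(1-\zeta tx)$, an identity
over $B\otimes\Z[\zeta_j]$.
\item[(D3)] If $B$ is local and $e\in R$ is idempotent, then
$D(1-te)=(1-t)^n$ for some $n\geq 0$. Indeed, $\phi(s)=D(1-e+se)$ satisfies
$\phi(ss')=\phi(s)\phi(s')$ and $\phi(1)=1$, so its coefficients are
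orthogonal idempotents with sum $1$.
\item[(D4)] A determinant with values in an algebraically closed field comes
from a unique semi-simple representation, which has the same kernel
(\cite[Theorem~2.12]{Chenevier}). If $B$ is local with algebraically closed
residue field, this defines the \emph{residual representation} of $D$.
\end{itemize}

\begin{lemma}\label{lemma_factor}
Let $D$ be an $A$-valued determinant on a finitely generated group $\Gamma$.
\begin{enumerate}
\item If $A$ is finite, then $D$ factors through a finite quotient of $\Gamma$.
\item Let $k$ be an algebraically closed field, and suppose that $A$ is a
finite local $k$-algebra. Let $K\subset k[\Gamma]$ be the kernel of the
residual representation. Then $k[\Gamma]/K^s$ is finite-dimensional for every
$s$, and $D$ factors through $A\otimes_k k[\Gamma]/K^s$ for $s$ large.
\end{enumerate}
\end{lemma}

\begin{proof}
The determinant factors through the Cayley--Hamilton quotient $E$ of
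$A[\Gamma]$ (\cite[1.17]{Chenevier}). A finitely generated Cayley--Hamilton
algebra over a Noetherian ring is a finite module
(\cite[Proposition~2.13]{WE}). In case (i), the group $E^\times$ is thus
finite. In case (ii), the ring $E$ is Artinian and its radical is the kernel
of $E\ra k[\Gamma]/K$ (\cite[Lemma~2.10]{Chenevier}), so the image of $K$ in
$E$ is nilpotent. Finally, $K$ has finite codimension in a finitely generated
algebra, so it is finitely generated as a left ideal, and all the
$K^i/K^{i+1}$ are finite-dimensional.
\end{proof}

Let $Q$ be a finite quiver and $F$ be its path algebra over $A$. We write
$e_v$ for the trivial path at the vertex $v$ and $|w|$ for the length of a
path $w$; the paths from $v'$ to $v$ form a basis of $e_vFe_{v'}$. Let
$\mathcal{L}$ be a set of representatives, up to rotation, of the closed paths
of positive length that are not proper powers. We fix a dimension vector
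$\bN=(N_v)$.

\begin{defi}
Let $C$ be the polynomial ring over $A$ on symbols $\Lambda_i(\ell)$ of degree
$i|\ell|$, for $i\geq 1$ and $\ell\in\mathcal{L}$. Let $\pi:F\ra R$ be a
morphism of $A$-algebras, not necessarily unital. A $B$-valued determinant $D$
on $R$ is \emph{of type $\bN$} if $D(1-t\pi(e_v))=(1-t)^{N_v}$ for every $v$.
We denote by $\chi_D:C\ra B$ the morphism of $A$-algebras that sends
$\Lambda_i(\ell)$ to $\Lambda_i^D(\pi(\ell))$.
\end{defi}

\begin{lemma}\label{lemma_univ}
For every vertex $v$, every $r\in e_vFe_v$ and every $i\geq 1$, there exists
$\Lambda_i(r)\in C$ such that $\chi_D(\Lambda_i(r))=\Lambda_i^D(\pi(r))$ for
all $\pi$ and all $D$ of type $\bN$.
\end{lemma}

\begin{proof}
Amitsur's formula reduces us to the case where $r$ is a closed path. If it is
trivial, we take $(-1)^i\binom{N_v}{i}$. Otherwise it is a rotation of a power
of an element of $\mathcal{L}$, and we use (D1) and (D2).
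\end{proof}

\section{Separation of variables in the stable range}
\label{Sep}

In this section, $A$ is an Artinian local ring with algebraically closed
residue field $k$. We keep $Q$, $\bN$ and $C$ as above. For each arrow
$u:v'\ra v$, let $X_u$ be a generic $N_v\times N_{v'}$ matrix, and let $S$ be
the polynomial ring over $A$ on the entries of the $X_u$. Rows and columns are
labelled by pairwise disjoint sets of \emph{indices}, with $N_v$ indices over
the vertex $v$. By linearity and multiplicativity, every $r\in e_vFe_{v'}$
defines a matrix $X_r$ over $S$. We make $S$ a $C$-algebra by
$\Lambda_i(\ell)\mapsto\Lambda_i(X_\ell)$. By Lemma~\ref{lemma_univ},
$\Lambda_i(r)$ maps to $\Lambda_i(X_r)$ for every $r\in e_vFe_v$.

\begin{defi}
For each path $w$ of positive length, let $Y_w$ be a new generic matrix of the
same size as $X_w$. Let $P$ be the polynomial ring over $A$ on the entries of
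all the $Y_w$. Let $\kf\subset P$ be the ideal generated by the entries of the
$Y_wY_{w'}$, for $w,w'$ composable, and by the $\Lambda_i(Y_w)$, for $w$
closed and $i\geq 1$. We set $Z=P/\kf$.
\end{defi}

The rings $P$ and $Z$ are graded by the \emph{multidegree}, that is, by the
family of the degrees in the matrices $Y_w$. The \emph{order} of a monomial is
its number of factors, and we write $P_j$, $\kf_j$, $Z_j$ for the parts of
order $j$. The \emph{degree} is defined by giving degree $|w|$ to the entries
of $Y_w$. The substitution $Y_w\mapsto X_w$, which we denote by
$m\mapsto m(X)$, preserves the degree.

We choose, in each multidegree, a set of monomials whose images form a basis
of the corresponding part of $Z\otimes_Ak$, and we call these monomials
\emph{standard}. They span $Z$ by Nakayama's lemma, and $1$ is standard. The
goal of this section is the following result.

\begin{prop}\label{prop_basis}
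Suppose that $N_v\geq 3n$ for every $v$. Then the products $c\,m(X)$, where
$c$ is a monomial of $C$, $m$ is a standard monomial and
$\deg c+\deg m\leq n$, form a basis of the $A$-module of elements of $S$ of
degree $\leq n$.
\end{prop}

This module is free of finite rank, so we may assume that $A=k$, and we do so
until the end of the section. Let $V_v=k^{N_v}$. The group
$G=\prod_v\GL(V_v)$ acts on $S$, $P$ and $Z$. We recall the facts that we
need about it; for good filtrations and the induced modules $\nabla(\gamma)$,
see \cite[II.4.13--4.21]{Jantzen}.
\begin{itemize}
\item[(G1)] (Donkin, \cite{Donkin1} and \cite{Donkin3}.) For every finite
quiver, the ring of functions on its space of representations has a good
filtration, and its invariants are generated by the $\Lambda_i$ of the closed
paths.
\item[(G2)] Let $M$ be a $G$-module with a good filtration, and let $\Pi$ be a
set of dominant weights that is closed downwards for the dominance order. The
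largest submodule of $M$ whose dominant weights are all in $\Pi$ has a good
filtration.
\item[(G3)] A tensor product $T$ of exterior powers of the $V_v$ and the
$V_v^*$ is a tilting module. So $\Ext^1_G(T,M)=0$ if $M$ has a good
filtration, and $T$ surjects onto $\nabla(\gamma)$, where $\gamma$ is the
highest weight of $T$.
\end{itemize}

The scalars act trivially on $S$ and $P$, so a weight $\gamma=(\gamma_a)$ of
the diagonal torus in these rings satisfies $\sum_a\gamma_a=0$. We call
$\frac12\sum_a|\gamma_a|$ the \emph{size} of $\gamma$. The weight of a
monomial of order $j$ has size $\leq j$, with equality if and only if no index
appears in the monomial both as a row index and as a column index.

\begin{lemma}\label{lemma_size}
Every nonzero $G$-submodule of $Z_j$ has a weight of size $j$.
\end{lemma}

\begin{proof}
It suffices to consider one multidegree $\alpha$ of order $j$. Let $M$ be the
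largest submodule of $P_\alpha$ all of whose weights have size $<j$. The lemma
will follow from the equality $M=\kf_\alpha$.

The entries of $Y_wY_{w'}$ have order $2$ and weights of size $\leq 1$, and the
$\Lambda_i(Y_w)$ are invariants of positive order. So $\kf_\alpha\subset M$.

The size is a convex function that is invariant by the Weyl group. By (G1) and
(G2), the module $M$ is therefore filtered by modules $\nabla(\gamma)$ with
$\gamma$ of size $j'<j$. Such a $\gamma$ is the highest weight of a module $T$
as in (G3) that is a quotient of a tensor product of $j'$ modules $V_v$ and
$j'$ modules $V_v^*$. By (G3), the surjection $T\ra\nabla(\gamma)$ lifts to
$M$. Hence $M$ is a sum of images of equivariant maps
\[\Phi:\bigotimes_{b=1}^{j'}\Hom(V_{v'_b},V_{v_b})\ra P_\alpha,\qquad j'<j.\]
We see $\Phi$ as an invariant function of the $Y_w$ and of $j'$ additional
matrices, linear in each of the latter. We apply (G1) to this function, and
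then substitute elementary matrices for the additional ones. We find that
every element of the image of $\Phi$ is a linear combination of products of
order $j$ of the following form: some factors $\Lambda_i(Y_{w_1}\cdots
Y_{w_s})$ with $i,s\geq 1$, times exactly $j'$ entries of (possibly empty)
products of matrices $Y_w$. As $j'<j$, either there is a factor of the first
kind, or one of the $j'$ products has at least two terms. In both cases, the
product is in $\kf$.
\end{proof}

For $C$ alone, the next lemma is due to Donkin (\cite{Donkin2}).

\begin{lemma}\label{lemma_indep}
Suppose that $N_v\geq 3n$ for every $v$. Let $\mathcal{I},\mathcal{J}$ be
disjoint sets of at most $n$ indices each, and let $P'\subset P$ be the
subalgebra generated by the $(Y_w)_{ab}$ with $a\in\mathcal{I}$ and
$b\in\mathcal{J}$. Then $C\otimes P'\ra S$ is injective in degree $\leq n$.
\end{lemma}

\begin{proof}
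Let $\Phi\in C\otimes P'$ be nonzero of degree $\leq n$, and let $\mu$ be a
monomial appearing in $\Phi$. For $\ell\in\mathcal{L}$, let $i_\ell$ be the
largest $i$ such that $\Lambda_i(\ell)$ divides $\mu$, or $0$ if there is none.
We draw a directed graph on the set of indices, with edges labelled by arrows
of $Q$. It consists of $i_\ell$ cycles that spell $\ell$, for each $\ell$, and
of one path from $b$ to $a$ that spells $w$, for each variable $(Y_w)_{ab}$
dividing $\mu$. We take the vertices of the cycles and the interior vertices
of the paths to be pairwise distinct and outside of
$\mathcal{I}\cup\mathcal{J}$. This is possible because there are at most
$\deg\mu\leq n$ of them.

In each cycle and each path, we give one edge a new indeterminate as its
coefficient, and we give the other edges the coefficient $1$. We specialize
$X_u$ to the matrix of coefficients of the edges labelled $u$. The elements of
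$\mathcal{L}$ are not proper powers and are distinct up to rotation, so
$\det(1-tX_\ell)$ becomes $\prod(1-tz)$, where $z$ runs over the
indeterminates of the $i_\ell$ cycles that spell $\ell$. For $a\in\mathcal{I}$
and $b\in\mathcal{J}$, the entry $(X_w)_{ab}$ becomes the indeterminate of the
corresponding path if $(Y_w)_{ab}$ divides $\mu$, and $0$ otherwise. So some
of the variables of $C\otimes P'$, including all those dividing $\mu$, go to
algebraically independent elements, and the others go to $0$. Hence the image
of $\Phi$ is not zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_basis}]
Let $S^{(j)}$ be the image of $C\otimes P_{\leq j}$ in $S$, with $S^{(-1)}=0$.
These are graded $G$-submodules with union $S$, and the weights of $S^{(j)}$
have size $\leq j$. As $X_wX_{w'}=X_{ww'}$ and $\Lambda_i(X_w)$ comes from $C$,
the image of $\kf_j$ is contained in $S^{(j-1)}$. We get equivariant
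surjections
\[C\otimes Z_j\ra S^{(j)}/S^{(j-1)},\]
and it suffices to show that they are injective in each degree $\leq n$.

Suppose that the kernel is not zero in such a degree; then $j\leq n$. By
Lemma~\ref{lemma_size}, this kernel contains a nonzero vector whose weight
$\gamma$ has size $j$. Lift it to $\Phi\in C\otimes P_j$ of the same degree and
weight. Then $\Phi$ is in $C\otimes P'$, where $\mathcal{I}$ and $\mathcal{J}$
are the two sets of indices on which $\gamma$ has a given strict sign. The
image of $\Phi$ in $S$ lies in $S^{(j-1)}$ and has weight $\gamma$, so it is
zero. This contradicts Lemma~\ref{lemma_indep}.
\end{proof}

\section{A determinant gives rise to a virtual representation}
\label{Rep}

Until Theorem~\ref{thm_main}, $A$ is an Artinian local ring with maximal ideal
$\m$ and algebraically closed residue field $k$, and $R$ is an $A$-algebra that
is \emph{free of finite rank} as an $A$-module.

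We first present $R$ by a quiver. The quotient of $R$ by its radical is a
product $\prod_vM_{d_v}(k)$. We lift its matrix units to matrix units
$e^v_{ab}\in R$ with $\sum e^v_{aa}=1$, and we set $e_v=e^v_{11}$ and
$R^0=\bigoplus_{v,v'}e_vRe_{v'}$. Each $e_vRe_{v'}$ is a free $A$-module. Let
$\mathfrak{r}$ be the radical of $R^0\otimes_Ak$. We choose a basis of each
$e_v\mathfrak{r}e_{v'}$ that is adapted to the filtration by the powers of
$\mathfrak{r}$, and lift it to $e_vRe_{v'}$. These lifts are the arrows from
$v'$ to $v$ of a quiver $Q$. Together with the $e_v$, they form a basis of
$R^0$. So we have a surjection $\pi:F\ra R^0\subset R$, whose kernel we denote
by $I$. We use the notation of Section~\ref{Sep} for this quiver.

The \emph{level} $\omega(u)\geq 1$ of an arrow $u$ is the largest $i$ such that
the reduction of $u$ is in $\mathfrak{r}^i$. We extend the level additively to
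paths. We give level $\omega(w)$ to the entries of $X_w$ and $Y_w$, and level
$i\omega(\ell)$ to $\Lambda_i(\ell)$; this defines gradings on $F$, $S$, $P$
and $C$. As the radical of $R$ is nilpotent, we can fix $L\geq 1$ such that
$\pi(w)=0$ whenever $\omega(w)>L$. If $M=\bigoplus_\omega M_\omega$ is one of
the algebras $F$, $S$, $C$, we set
\[\Fil^nM=\bigoplus_\omega\m^{\lceil(n-\omega)/L\rceil}M_\omega,\]
where $\m^i=A$ for $i\leq 0$. These filtrations are multiplicative.

\begin{lemma}\label{lemma_chi}
Let $A'$ be a commutative finite local $A$-algebra, and let $D,D_0$ be
$A'$-valued determinants on $R$, of dimensions $d,d_0\geq 1$.
\begin{enumerate}
\item The determinant $D$ is of type $\bN$, where $N_v$ is the multiplicity of
the simple module $v$ in the residual representation. It is determined by
$\bN$ and $\chi_D$.
\item There exists $n\geq 1$ such that $\chi_{DD_0^N}(\Fil^nC)=0$ for all
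$N\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement of (i) follows from (D3) and (D4), and it gives
$d=\sum d_vN_v$. The elements $e^v_{a1}\pi(w)e^{v'}_{1b}$, for $w$ a path from
$v'$ to $v$, form together with $0$ a multiplicatively closed set that spans
$R$. By (D1), the value of $\Lambda^D_i$ on such an element, for $i\geq 1$, is
$\chi_D(\Lambda_i(w))$ if $(v,a)=(v',b)$, and $0$ otherwise. This proves (i).

We prove (ii). Let $\m'$ be the maximal ideal of $A'$, and choose $\nu$ such
that $\m'^{\,\nu}=0$. For $\ell\in\mathcal{L}$, the element $\pi(\ell)$ is
nilpotent. So $D(1-t\pi(\ell))$ and $D_0(1-t\pi(\ell))$ are units of $A'[t]$,
and they lie in $1+t\m'[t]$. By the binomial formula,
$(DD_0^N)(1-t\pi(\ell))$ has degree $\leq d+\nu d_0$, whatever $N$ is. Hence
$\chi_{DD_0^N}$ sends all the variables of $C$ to $\m'$, and kills those of
level $>L':=(d+\nu d_0)L$. We can take $n=\nu L'$.
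\end{proof}

Now fix $n\geq 1$ and a dimension vector $\bN$. Let $J\subset S$ be the ideal
generated by the entries of the $X_r$, for $r\in e_vIe_{v'}$. Let
$\af_0\subset C$ be the ideal generated by the $\Lambda_i(r)$, for $i\geq 1$
and $r\in e_vIe_v$; note that $\af_0S\subset J$. For an ideal
$\af\supset\af_0$ of $C$, we set
\[\overline{C}=C/(\af+\Fil^nC),\qquad B=S/(J+\af S+\Fil^nS).\]
These are finite $A$-algebras, local if they are not zero. The matrices $X_r$
define an action of $R^0$ on $\bigoplus_vB^{N_v}$. We deduce a representation
$\rho_B$ of $R$ on $\bigoplus_v(B^{N_v})^{d_v}$, in which
$e^v_{a1}\pi(r)e^{v'}_{1b}$ acts by the matrix $X_r$ placed in the block
$((v,a),(v',b))$. Its determinant is of type $\bN$, and $\chi_{D_{\rho_B}}$ is
the structure morphism $C\ra B$.

The following proposition is our substitute for the Reynolds operator.

\begin{prop}\label{prop_split}
Suppose that $N_v\geq 3n$ for every $v$.
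\begin{enumerate}
\item The morphism $\overline{C}\ra B$ is a split injection of $C$-modules.
\item If $A=k$, then its image is $B^G$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a basis of $F$ adapted to $I$.} If $w$ is an arrow, we set
$\widetilde{w}=w$. If $|w|\geq 2$, let $w^\flat$ be the unique linear
combination of paths of length $\leq 1$ such that $\pi(w^\flat)=\pi(w)$, and
set $\widetilde{w}=w-w^\flat$. The $e_v$ and the $\widetilde{w}$ form a basis
of $F$, and the $\widetilde{w}$ with $|w|\geq 2$ form a basis of $I$. This is
where we use that $R$ is free.

We claim that $\widetilde{w}\in\Fil^{\omega(w)}F$. If $\omega(w)>L$, then
$w^\flat=0$. Otherwise, it suffices to see that the coefficients in $w^\flat$
of the paths of level $<\omega(w)$ are in $\m$. This holds because the
reduction of $\pi(w)$ is in $\mathfrak{r}^{\omega(w)}$.

Let $m\mapsto\widetilde{m}$ be the morphism $P\ra S$ given by
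$Y_w\mapsto X_{\widetilde{w}}$. For a monomial $m$, we have
$\widetilde{m}\in\Fil^{\omega(m)}S$, and $\widetilde{m}-m(X)$ has degree
$<\deg m$.

\emph{Step 2: a decomposition of $\overline{S}=S/\Fil^nS$.} Only elements of
level $<n$, hence of degree $<n$, contribute to $\overline{S}$. The basis of
Proposition~\ref{prop_basis} is homogeneous for the level, so the map
\[\bigoplus_{m\ \mathrm{standard}}C/\Fil^{n-\omega(m)}C\ra\overline{S},\qquad
(c_m)\mapsto\sum c_m\,m(X)\]
is bijective. By Step 1, the map $(c_m)\mapsto\sum c_m\widetilde{m}$ between
the same modules is well-defined, and it is surjective by induction on the
degree. These $A$-modules have the same finite length, so this map is also
bijective:
\begin{equation}\tag{*}\label{eq_dec}
\overline{S}=\bigoplus_{m\ \mathrm{standard}}
\bigl(C/\Fil^{n-\omega(m)}C\bigr)\,\widetilde{m}.
\end{equation}

\emph{Step 3: the ideal of relations.} We call a monomial of $P$ \emph{long}
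if it involves some $Y_w$ with $|w|\geq 2$, and \emph{short} otherwise. This
depends only on its multidegree. By Step 1, the ideal $J$ is spanned by the
$\widetilde{m}$ with $m$ long. Consider the $C$-submodule
\[M=\af\overline{S}+\sum_{m\ \mathrm{long\ standard}}C\widetilde{m}
\ \subset\ \overline{S}.\]
We show that $\widetilde{m}\in M$ for every long monomial $m$, by induction on
its order. As the standard monomials span $Z$, the monomial $m$ is a linear
combination of standard monomials and of elements
\[(Y_wY_{w'})_{ab}\,m'\qquad\mbox{and}\qquad\Lambda_i(Y_w)\,m',\]
where $m'$ is a monomial and all terms have the multidegree of $m$. The
standard monomials that appear are long, so they map to $M$.

An element of the first kind maps to
$(X_{\widetilde{w}\widetilde{w}'})_{ab}\,\widetilde{m}'$. Expanding the product
$\widetilde{w}\cdot\widetilde{w}'$ in the basis of Step 1, we write this as a
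linear combination of images of monomials of smaller order. They are all long
if $m'$ is long. If $m'$ is short, then $w$ or $w'$ has length $\geq 2$, so
$\widetilde{w}\cdot\widetilde{w}'\in I$, and again they are all long. The
induction hypothesis applies.

An element of the second kind maps to
$\Lambda_i(\widetilde{w})\,\widetilde{m}'$, with
$\Lambda_i(\widetilde{w})\in C$. If $m'$ is long, this is in $M$ by induction.
If $m'$ is short, then $\widetilde{w}\in I$, so
$\Lambda_i(\widetilde{w})\in\af$.

We have shown that $M$ is the image of $J+\af S$. By \eqref{eq_dec}, we get
\begin{equation}\tag{**}\label{eq_B}
B=\bigoplus_{m\ \mathrm{short\ standard}}
\bigl(C/(\af+\Fil^{n-\omega(m)}C)\bigr)\,m(X).
\end{equation}
The summand $m=1$ is $\overline{C}$, which proves (i).

We prove (ii). Let $B_j$ be the $C$-submodule of $B$ generated by the images
of the short monomials of order $\leq j$; it is stable by $G$. The two
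computations of Step 3 show that $m\mapsto\widetilde{m}$ sends $\kf_j$ to
$B_{j-1}$, since long monomials vanish in $B$. So $B_j$ is the sum of the
terms of \eqref{eq_B} of order $\leq j$, and we have an isomorphism of
$G$-modules
\[B_j/B_{j-1}\simeq\bigoplus_\omega C/(\af+\Fil^{n-\omega}C)\otimes_k
Z_{j,\omega},\]
where $Z_{j,\omega}\subset Z_j$ is spanned by the short monomials of level
$\omega$. For $j\geq 1$, this has no nonzero invariant, by
Lemma~\ref{lemma_size}. Hence $B^G=B_0=\overline{C}$.
\end{proof}

\begin{thm}\label{thm_local}
Let $D$ and $D_0$ be $A$-valued determinants on $R$, and suppose that every
simple $R$-module appears in the residual representation of $D_0$. For every
large enough $N$, there exist a commutative finite local $A$-algebra $B$, such
that $A\ra B$ is a split injection of $A$-modules, and a representation $\rho$
of $R$ on a free $B$-module such that $D_\rho=DD_0^N$.
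\end{thm}

\begin{proof}
Take $n$ as in Lemma~\ref{lemma_chi}(ii), and let $N\geq 3n$. The type $\bN$
of $D'=DD_0^N$ satisfies $N_v\geq N$ for every $v$. The ideal
$\af=\Ker\chi_{D'}$ contains $\Fil^nC$, and it contains $\af_0$ by
Lemma~\ref{lemma_univ}. So $\overline{C}=A$, and $A\ra B$ is split by
Proposition~\ref{prop_split}(i). The $B$-valued determinants $D'$ and
$D_{\rho_B}$ have the same type and define the same morphism $C\ra B$. They
are equal by Lemma~\ref{lemma_chi}(i).
\end{proof}

\begin{thm}\label{thm_main}
Let $\Gamma$ be a finitely generated group, $A$ be a Noetherian ring and $D$
be an $A$-valued determinant on $\Gamma$. In each of the following cases, and
for every large enough $N$, there exist a commutative ring $B\supset A$ and
representations $\rho,\rho'$ of $\Gamma$ on free $B$-modules such that
$DD_{\rho'}=D_\rho$, with $\rho'$ as indicated.
\begin{itemize}
\item[(a)] The ring $A$ contains a field. Then $D_{\rho'}=D^N$.
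\item[(b)] The group $\Gamma$ is finite. Then $\rho'$ is the sum of $N$ copies
of the regular representation.
\item[(c)] The ring $A$ is finite. Then $B$ is finite, and $\rho'$ is the sum
of $N$ copies of the regular representation of a finite quotient of $\Gamma$
that depends only on $D$.
\end{itemize}
\end{thm}

\begin{proof}
A primary decomposition of the zero ideal embeds $A$ in a finite product of
Artinian local rings. Each of them has a flat local extension that is Artinian
and whose residue field is an algebraic closure of the original one
(\cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}). The dimensions of $\rho$ and $\rho'$
are prescribed by $N$, so we can treat each factor separately. In cases (a)
and (b), we may thus assume that $A$ is Artinian local with algebraically
closed residue field $k$.

In case (a), $A$ is a $k$-algebra by Cohen's theorem. By
Lemma~\ref{lemma_factor}(ii), $D$ factors through
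$R=A\otimes_kk[\Gamma]/K^s$, which is free of finite rank over $A$. The simple
$R$-modules are the constituents of the residual representation of $D$.
Theorem~\ref{thm_local}, with $D_0=D$, shows that $D^N$ and $D^{N+1}$ come from
representations over split extensions $B_1$ and $B_2$ of $A$. We take
$B=B_1\otimes_AB_2$.

In case (b), we apply Theorem~\ref{thm_local} to $R=A[\Gamma]$, with $D_0$ the
determinant of the regular representation.

Case (c) reduces to case (b) by Lemma~\ref{lemma_factor}(i). The ring that we
obtain is Artinian, and its residue fields are algebraic over finite fields,
so its finitely generated subrings are finite. We take for $B$ the subring
generated by $A$ and by the matrix entries of $\rho$.
\end{proof}

\begin{coro}\label{cor_trace}
Let $D$ be an $A$-valued determinant of dimension $d$ on a group $\Gamma$.
Suppose that $\Gamma$ is finitely generated and that $A$ is a finite ring or a
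Noetherian $\F_p$-algebra. Then there exist a commutative ring $B\supset A$ and
a representation $\rho$ of $\Gamma$ on a free $B$-module such that
\[\det(1-t\rho(\gamma))\equiv D(1-t\gamma)\pmod{t^{d+1}}\]
for every $\gamma\in\Gamma$. In particular, the trace of $D$ is the trace of
$\rho$. The same holds, with $B$ finite and $\rho$ continuous, if $\Gamma$ is
profinite, $A$ is finite and $D$ is continuous.
\end{coro}

\begin{proof}
In Theorem~\ref{thm_main}, take $N$ divisible by $d!$ times the characteristic
of $A$. Then $\binom{N}{i}=0$ in $A$ for $1\leq i\leq d$. As
$D_{\rho'}(1-t\gamma)$ is the $N$th power of an element of $1+tA[t]$, it is
congruent to $1$ modulo $t^{d+1}$. In the profinite case, the $\Lambda_i^D$
are constant on the cosets of an open normal subgroup, so $D$ factors through
a finite quotient by Amitsur's formula.
\end{proof}

\section{Comparison with the character variety}
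\label{Char}

Let $k$ be an algebraically closed field and $\Gamma$ be a finitely generated
group. Let $\Of_d$ be the ring of functions on the $k$-scheme
$\Hom(\Gamma,\GL_d)$. The character variety is the spectrum of
$\Of_d^{\GL_d}$. The determinant of the universal representation takes its
values in this ring, which defines the morphism $\iota$ from the character
variety to the scheme of determinants.

Fix a semi-simple representation $\bar\rho:\Gamma\ra\GL_d(k)$. If $A'$ is a
commutative finite local $k$-algebra, we denote by $\Char_N(A')$ (resp.
$\Det_N(A')$) the set of $A'$-points of the character variety (resp. of the
scheme of determinants) in dimension $Nd$ that reduce to the point given by
$\bar\rho^{\oplus N}$. The direct sum with $\bar\rho$ defines maps
$\Char_N\ra\Char_{N+1}$ and $\Det_N\ra\Det_{N+1}$, which commute with $\iota$.

\begin{thm}\label{thm_stable}
The map $\iota:\varinjlim_N\Char_N(A')\ra\varinjlim_N\Det_N(A')$ is bijective.
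\end{thm}

\begin{proof}
Let $K\subset k[\Gamma]$ be the kernel of $\bar\rho$. Given $s,n\geq 1$ and
$N\geq 3n$, we apply the constructions of Section~\ref{Rep} to $A=k$,
$R=k[\Gamma]/K^s$, $\af=\af_0$ and the type $\bN$ of $\bar\rho^{\oplus N}$. The
representation $\rho_B$ reduces to $\bar\rho^{\oplus N}$, and the action of $G$
on $B$ changes it by conjugation. So evaluation at $\rho_B$ sends invariant
functions to $B^G$, which is $\overline{C}$ by
Proposition~\ref{prop_split}(ii). We get a point $y\in\Char_N(\overline{C})$,
and $\iota(y)$ becomes $D_{\rho_B}$ over $B\supset\overline{C}$. In
particular, $\iota(y)$ factors through $R$, and $\chi_{\iota(y)}$ is the
projection $C\ra\overline{C}$.

We prove surjectivity. Let $D\in\Det_{N_0}(A')$. Choose $s$ such that $D$
factors through $R$ (Lemma~\ref{lemma_factor}(ii)), then $n$ as in
Lemma~\ref{lemma_chi}(ii) with $D_0=D_{\bar\rho}$, and then
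$N\geq\max(3n,N_0)$. For $D'=DD_{\bar\rho}^{N-N_0}$, the morphism $\chi_{D'}$
factors through $\overline{C}$. It sends $y$ to an element of $\Char_N(A')$,
whose determinant is $D'$ by Lemma~\ref{lemma_chi}(i).

We prove injectivity. Fix $N_0$, and write $\Of=\Of_{N_0d}$ and
$H=\GL_{N_0d}$. Let $\sigma$ be the universal representation over $\Of$, and
let $\of\subset\Of$ be the ideal of the closed orbit of
$\bar\rho^{\oplus N_0}$. The graded algebra $\bigoplus_{s\geq 0}(\of^s)^H$ is
finitely generated, because $H$ is reductive. So, for $s$ large, $(\of^s)^H$
is contained in any given power of the maximal ideal $\of^H$ of $\Of^H$. We
choose $s$ such that every point of $\Char_{N_0}(A')$ kills $(\of^s)^H$, and
we take $n=sL$ and $N\geq\max(3n,N_0)$.

The representation $\sigma'=\sigma\oplus\bar\rho^{\oplus(N-N_0)}$ sends $K$ to
matrices with entries in $\of$. So it factors through $R$ modulo $\of^s$. Over
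a local ring $\Of'$ of $\Of/\of^s$, the image of $\sigma'(e_v)$ is free of rank
$N_v$, and a choice of bases gives a morphism $S/J\ra\Of'$. This morphism
sends the variables to $\of\Of'$. The arrows have level $\leq L$, so it kills
$\Fil^nS$. Hence $\sigma'$ is conjugate over $\Of'$ to a base change of
$\rho_B$.

Let $f$ be an invariant function in dimension $Nd$, and choose a polynomial
$\Phi\in C$ that represents $f(y)\in\overline{C}$. For each
$\ell\in\mathcal{L}$, choose a lift $\hat\ell\in K$ of $\pi(\ell)$. The
previous paragraph gives
\[f(\sigma')-\Phi\bigl((\Lambda_i(\sigma(\hat\ell)))_{i,\ell}\bigr)
\in(\of^s)^H.\]
Let $x\in\Char_{N_0}(A')$ and $D=\iota(x)$. Applying $x$ to this relation, we
see that the value of $f$ at the image of $x$ in $\Char_N(A')$ is
$\Phi((\Lambda_i^D(\hat\ell))_{i,\ell})$. So this image depends only on $D$.
\end{proof}

\section{Counterexamples}
\label{Counter}

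We refer to \cite[Section~2]{EM} for Lafforgue's $G$-pseudocharacters. The
first counterexample is obtained by killing invariants that factor through
projective modules of a large Frobenius kernel. It is inspired by the tensor
ideals generated by Steinberg modules, which are used in \cite{BEO} to
construct the higher Verlinde categories.

\begin{thm}\label{thm_unbounded}
Let $G$ be a connected reductive group over an algebraically closed field $k$
of characteristic $p>0$. Suppose that $G$ is not a torus, and let $q\geq 1$.
There exist a finitely generated free group $\Gamma$, a finite local
$k$-algebra $A$, an $A$-valued $G$-pseudocharacter $\Theta$ of $\Gamma$ and
$a\in A$ with the following properties: $a^q\neq 0$, and $a$ maps to $0$ in
every commutative $A$-algebra $B$ over which $\Theta$ is the pseudocharacter of
a morphism $\Gamma\ra G(B)$.
\end{thm}

\begin{proof}
Let $H\neq 1$ be the adjoint group of $G$, which acts on $G$ by conjugation.
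Choose a finite-dimensional $H$-submodule $W\subset\Of(G)$ such that
$H\ra\SL(W)$ is a closed immersion, and a basis $\phi_1,\ldots,\phi_w$ of $W$.
The function
\[\delta(g_1,\ldots,g_w)=\det(\phi_i(g_j))\]
is a nonzero invariant element of $\Of(G^w)$. Let $M$ be the quotient of
$\Of(G^w)$ by a power of the maximal ideal of $(1,\ldots,1)$, large enough for
$\delta^q$ to be nonzero in $M$.

As in Haboush's theorem (\cite{Haboush}), there is a finite-dimensional
algebra $E\neq 0$ with an action of $H$ and an equivariant linear map
$\mu:M\ra E$ such that $\mu(\delta^q)=1$. Indeed, let $M'=M/k\delta^q$, and let
$\St$ be a Steinberg module of the simply connected cover of $H$. If its
highest weight is large enough, then $M'^*\otimes\St$ has a good filtration by
Kempf's vanishing theorem. As $\St$ is a Weyl module, we get
$\Ext^1(M',\End(\St))=0$, and we take $E=\End(\St)$.

Let $\mathcal{D}$ be the distribution algebra of the $r$th Frobenius kernel
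$H_r$, and let $\lambda\in\mathcal{D}$ be a nonzero left integral. The line
$k\lambda$ is stable by $H$. So, for every $H$-module $V$, the subspace
$\lambda V$ is an $H$-submodule on which $H_r$ acts trivially. The algebra
$\mathcal{D}$ is free over the distribution algebra of the $r$th Frobenius
kernel of a root subgroup, whose socle is spanned by the divided power
$X^{(p^r-1)}$. Hence $\lambda\in X^{(p^r-1)}\mathcal{D}$. We fix $r$ large
enough for $X^{(p^r-1)}$ to kill $E$; then $\lambda E=0$.

The matrix coefficients of the $W^{\otimes j}$ span $\Of(H)$, so
$Y=\lambda W^{\otimes j}$ is nonzero for some $j\geq 1$. Let $m=j\dim Y$, and
let $\psi\in Y^{\otimes\dim Y}\subset W^{\otimes m}$ be the antisymmetrization
of a basis of $Y$. It is nonzero, and it is $H$-invariant because $H$ has no
nontrivial character. Moreover, $\psi\in\lambda W^{\otimes m}$, because
$(\lambda x)\otimes x'=\lambda(x\otimes x')$ if $x'$ is $H_r$-invariant.

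Let $\Of=\Of(G^w)^{\otimes m}$ be the ring of functions of $(g_{i,b})\in G^{mw}$,
where $1\leq i\leq m$ and $1\leq b\leq w$. We set $f=\delta^{\otimes m}$ and,
for $\mathbf{b}\in\{1,\ldots,w\}^m$,
\[\psi_{\mathbf{b}}=\psi(g_{1,b_1},\ldots,g_{m,b_m})\in\Of^G\cap\lambda\Of.\]
The vector $(\psi_{\mathbf{b}})$ is the product of the vector of coordinates of
$\psi$, which is constant and nonzero, by the tensor product of the $m$
matrices $(\phi_c(g_{i,b}))_{c,b}$. Multiplying by the tensor product of their
adjugates, we see that $f$ is in the ideal of $\Of$ generated by the
$\psi_{\mathbf{b}}$.

Let $A$ be the quotient of the image of $\Of^G$ in $M^{\otimes m}$ by the ideal
generated by the $\psi_{\mathbf{b}}$, and let $a\in A$ be the image of $f$. The
equivariant linear map
\[M^{\otimes m}\ra E,\qquad x_1\otimes\cdots\otimes x_m\mapsto
\mu(x_1)\cdots\mu(x_m)\]
sends $f^q$ to $1$. It kills the image of $\Of^G\psi_{\mathbf{b}}$, because
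$\Of^G\psi_{\mathbf{b}}\subset\lambda\Of$ and $\lambda E=0$. Hence $a^q\neq 0$.

Let $\Gamma$ be the free group on $mw$ generators. The pseudocharacter of the
universal morphism $\Gamma\ra G(\Of)$ has values in $\Of^G$, and we let $\Theta$
be its image in $A$. If $\Theta$ comes from a morphism $\Gamma\ra G(B)$, then
$\Of^G\ra A\ra B$ extends to a morphism of algebras $\Of\ra B$. This morphism
kills the $\psi_{\mathbf{b}}$, so it kills $f$.
\end{proof}

We turn to mixed characteristic. Let $A$ be a $\Z/p^2$-algebra and $\bar\rho$
be a representation of $\Gamma$ of dimension $d$ over $A/p$. If $B$ is a
commutative $A$-algebra and $x\in B[\Gamma]$, we lift
$\det\bar\rho(x\bmod p)$ to $B$ and raise it to the power $p$. As in the
construction of Teichm\"uller representatives, the result does not depend on
the lift. This defines an $A$-valued determinant $D^{[p]}_{\bar\rho}$ of
dimension $pd$, which lifts $D_{\bar\rho}^p$.

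\begin{lemma}\label{lemma_nolift}
Let $N\geq 1$ and $q=p^f$, with $f$ large enough in terms of $p$ and $N$. Let
$B$ be an Artinian local ring of residue characteristic $p$, and let
$\rho:\SL_3(\F_q)\ra\GL_N(B)$ be a representation whose reduction has a
nontrivial Jordan--H\"older factor. Then $p=0$ in $B$.
\end{lemma}

\begin{proof}
Let $\m$ be the maximal ideal of $B$. After a flat extension, we may assume
that $B/\m$ is algebraically closed. We write $[a]\in B$ for the Teichm\"uller
lift of $a\in\F_q^\times$. By Steinberg's theorems (\cite{Steinberg}), each
Jordan--H\"older factor of the reduction is a tensor product
$\bigotimes_{i=0}^{f-1}L(\gamma_i)^{(i)}$ of Frobenius twists of restricted
simple modules. The set of $i\in\Z/f$ such that $\gamma_i\neq 0$ for some
factor is nonempty and has at most $N$ elements. After twisting $\rho$ by an
automorphism of $\F_q$, we may assume that this set contains $0$ and is
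contained in $[0,f-f/N]$.

Let $h(a)=\mathrm{diag}(a,1,a^{-1})$ and $u(a)=1+aE_{12}$. The weights of $h$
on the Jordan--H\"older factors are integers of absolute value
$<2p^{1-f/N}q$, which is $<q/10$ for $f$ large. As $q-1$ is invertible in $B$,
we get a grading $B^N=\bigoplus_{|n|<q/10}M_n$ such that $h(a)$ acts on $M_n$
by $[a]^n$. Let $x_r$ be the component of degree $r$ of $\rho(u(1))$; it is
zero unless $|r|<q/5$. Conjugating by $h(a)$ gives
$\rho(u(a))=\sum_r[a]^rx_r$ for $a\neq 0$. So the relation $u(a+1)=u(a)u(1)$
gives
\[[a+1]^rx_r=\sum_s[a]^sx_sx_{r-s}\qquad(a\in\F_q,\ a\neq 0,-1).\]
Suppose that all the $x_r$ with $r<0$ have entries in $\m^i$, and fix $r<0$.
Then all the terms of this identity have entries in $\m^i$. Reduce it modulo
$\m^{i+1}$ and multiply it by $(a+1)^{-r}a^{\lfloor q/5\rfloor}$. We get an
identity between polynomials in $a$ of degree $\leq 3q/5$ that holds at $q-2$
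points. So it also holds at $a=-1$, where it says that $x_r\equiv 0$ modulo
$\m^{i+1}$. By induction, $x_r=0$ for every $r<0$.

The identity for $r=0$ now gives $x_0^2=x_0$. The components of degree $0$ and
$1$ of $\rho(u(1))^p=1$ then give $x_0=1$ and $px_1=0$. On a Jordan--H\"older
factor with $\gamma_0\neq 0$, the operator $x_1$ induces the action of
$E_{12}\in\mathfrak{sl}_3$, which is not zero. So some entry of $x_1$ is a
unit, and $p=0$.
\end{proof}

\begin{prop}\label{prop_mixed}
Let $A=(\Z/p^2)[y]$, let $\bar\rho$ be the standard representation of the
finitely generated group $\Gamma=\SL_3(\F_p[y])$, and let
$D=D^{[p]}_{\bar\rho}$. There is no commutative ring $B\supset A$ with
representations $\rho,\rho'$ of $\Gamma$ on free $B$-modules such that
$DD_{\rho'}=D_\rho$.
\end{prop}

\begin{proof}
Suppose that there is one; we may assume that it is a finitely generated ring.
Let $\mathfrak{b}$ be the annihilator of $p$ in $B$. Then $\F_p[y]$ injects
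into $B/\mathfrak{b}$. By Chevalley's constructibility theorem, there is a
maximal ideal $\m\supset\mathfrak{b}$ of $B$ lying over a prime $(\varpi)$ of
$\F_p[y]$ whose degree $f$ is as large as we want. As $p\neq 0$ in $B_\m$, we
have $p\neq 0$ in the finite local ring $B'=B/\m^i$ for some $i$.

By the congruence subgroup property (\cite{BMS}), the representation
$\rho\otimes_BB'$ factors through $\SL_3(\F_p[y]/g)$, for some nonzero multiple
$g$ of $\varpi$. The projection of this group onto
$\SL_3(\F_p[y]/\varpi)=\SL_3(\F_{p^f})$ has a section, because
$\F_p[y]/\varpi^j$ contains its residue field. We get a representation of
$\SL_3(\F_{p^f})$ over $B'$, of dimension independent of $f$. By (D4), its
reduction has the standard representation as a Jordan--H\"older factor. This
contradicts Lemma~\ref{lemma_nolift}.
\end{proof}

\begin{rmk}\label{rmk_iota}
Lemma~\ref{lemma_nolift} also shows that $\iota$ is not an isomorphism over
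$\Z$, for $\Gamma=\SL_3(\F_q)$ with $q$ a large power of $p$, in dimension $3p$.
The ring $\mathcal{R}$ of the scheme of determinants is finite over $\Z$,
because $\Gamma$ is finite. Let $\mathcal{R}'$ be the local factor of
$\mathcal{R}\otimes\Z_p$ corresponding to $\bar\rho^{\oplus p}$, where
$\bar\rho$ is the standard representation. The $W_2(\F_q)$-valued determinant
$D^{[p]}_{\bar\rho}$ shows that $p\neq 0$ in $\mathcal{R}'$. Let $\Of'$ be the
base change to $\mathcal{R}'$ of the ring of $\Hom(\Gamma,\GL_{3p})$. It has no
maximal ideal of residue characteristic $0$, since a stable lattice in the
corresponding representation would contradict the lemma. By the lemma again,
$p$ is zero in all its Artinian local quotients, hence in $\Of'$. So
$\mathcal{R}$ does not inject into the ring of the character variety.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BMS}
H.~Bass, J.~Milnor and J.-P.~Serre.
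\newblock Solution of the congruence subgroup problem for $SL_n$ ($n\geq 3$)
and $Sp_{2n}$ ($n\geq 2$).
\newblock {\em Publ. Math. IH\'ES}, 33:59--137, 1967.

\bibitem{BC}
J.~Bella\"iche and G.~Chenevier.
\newblock {\em Families of Galois representations and Selmer groups}.
\newblock Ast\'erisque 324, 2009.

\bibitem{BEO}
D.~Benson, P.~Etingof and V.~Ostrik.
\newblock New incompressible symmetric tensor categories in positive
characteristic.
\newblock {\em Duke Math. J.}, 172:105--200, 2023.

\bibitem{BR}
Yu.~Berest and A.~Ramadoss.
\newblock Stable representation homology and Koszul duality.
\newblock {\em J. Reine Angew. Math.}, 715:143--187, 2016.

\bibitem{Chenevier}
G.~Chenevier.
\newblock The $p$-adic analytic space of pseudocharacters of a profinite group
and pseudorepresentations over arbitrary rings.
\newblock In {\em Automorphic forms and Galois representations, Vol.~1}, pages
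221--285. Cambridge University Press, 2014.

\bibitem{DCS}
C.~De~Concini and E.~Strickland.
\newblock Traceless tensors and the symmetric group.
\newblock {\em J. Algebra}, 61:112--128, 1979.

\bibitem{Donkin1}
S.~Donkin.
\newblock Invariants of several matrices.
\newblock {\em Invent. Math.}, 110:389--401, 1992.

\bibitem{Donkin2}
S.~Donkin.
\newblock Invariant functions on matrices.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 113:23--43, 1993.

\bibitem{Donkin3}
S.~Donkin.
\newblock Polynomial invariants of representations of quivers.
\newblock {\em Comment. Math. Helv.}, 69:137--141, 1994.

\bibitem{EM}
K.~Emerson and S.~Morel.
\newblock Comparison of different definitions of pseudocharacters.
\newblock arXiv:2310.03869, 2023.

\bibitem{EGA}
A.~Grothendieck.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie.
\newblock {\em Publ. Math. IH\'ES}, 11, 1961.

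\bibitem{Haboush}
W.~J.~Haboush.
\newblock Reductive groups are geometrically reductive.
\newblock {\em Ann. of Math.}, 102:67--83, 1975.

\bibitem{Jantzen}
J.~C.~Jantzen.
\newblock {\em Representations of algebraic groups}.
\newblock American Mathematical Society, second edition, 2003.

\bibitem{Kostant}
B.~Kostant.
\newblock Lie group representations on polynomial rings.
\newblock {\em Amer. J. Math.}, 85:327--404, 1963.

\bibitem{Lafforgue}
V.~Lafforgue.
\newblock Chtoucas pour les groupes r\'eductifs et param\'etrisation de
Langlands globale.
\newblock {\em J. Amer. Math. Soc.}, 31:719--891, 2018.

\bibitem{Luo}
J.~Luo.
\newblock Pseudorepresentations not arising from genuine representations.
\newblock arXiv:2310.16953, 2023.

\bibitem{Nyssen}
L.~Nyssen.
\newblock Pseudo-repr\'esentations.
\newblock {\em Math. Ann.}, 306:257--283, 1996.

\bibitem{Ophir}
A.~Ophir.
\newblock On the relation between pseudocharacters and Chenevier's
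determinants.
\newblock arXiv:2402.18034, 2024.

\bibitem{Procesi}
C.~Procesi.
\newblock A formal inverse to the Cayley--Hamilton theorem.
\newblock {\em J. Algebra}, 107:63--74, 1987.

\bibitem{Rouquier}
R.~Rouquier.
\newblock Caract\'erisation des caract\`eres et pseudo-caract\`eres.
\newblock {\em J. Algebra}, 180:571--586, 1996.

\bibitem{Scholze}
P.~Scholze.
\newblock On torsion in the cohomology of locally symmetric varieties.
\newblock {\em Ann. of Math.}, 182:945--1066, 2015.

\bibitem{Steinberg}
R.~Steinberg.
\newblock Representations of algebraic groups.
\newblock {\em Nagoya Math. J.}, 22:33--56, 1963.

\bibitem{Taylor}
R.~Taylor.
\newblock Galois representations associated to Siegel modular forms of low
weight.
\newblock {\em Duke Math. J.}, 63:281--332, 1991.

\bibitem{WE}
C.~Wang-Erickson.
\newblock Algebraic families of Galois representations and potentially
semi-stable pseudodeformation rings.
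\newblock {\em Math. Ann.}, 371:1615--1681, 2018.

\bibitem{Wiles}
A.~Wiles.
\newblock On ordinary $\lambda$-adic representations associated to modular
forms.
\newblock {\em Invent. Math.}, 94:529--573, 1988.

\end{thebibliography}

\end{document}
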